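\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\SSigma}{\mathcal{S}\Sigma}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Ofin}{\mathcal{O}}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp thresholds in Hilbert's 17th problem for symmetric functions]{Hilbert's 17th problem for symmetric functions:\\ a sextic counterexample and the sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees in which Artin's theorem holds uniformly in the number of variables. Debus and Schabert found a positive definite symmetric function, homogeneous of degree $8$, without a uniform sum of squares multiplier. First, we give a strictly positive, non-homogeneous counterexample of degree $6$, and we double their lower bound for the degree of multipliers in $n$ variables. Second, we prove an any-dimensional Krivine-Stengle Positivstellensatz for all nonnegative sextic forms and for all nonnegative polynomials in the first five power sums. Hence the least degree of a counterexample is exactly $6$, and exactly $8$ among forms. In both classes covered by the Positivstellensatz, nonnegativity in all dimensions is decidable.
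\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetric function} is an element of $\Lambda=\R[p_1,p_2,\dots]$, where $p_r=\sum_{i\geq1}X_i^r$. Keeping only $X_1,\dots,X_n$ turns $f\in\Lambda$ into a symmetric polynomial $f^{(n)}$. Let $\SP$ be the cone of those $f$ for which every $f^{(n)}$ is nonnegative, and $\SSigma$ the cone of those for which every $f^{(n)}$ is a sum of squares (sos).

For $f\in\SP$, Artin's theorem \cite{Artin} gives each $f^{(n)}$ a \emph{sos multiplier}, that is, a sos $Q\neq0$ such that $Qf^{(n)}$ is sos. One would like a single certificate for all $n$. A \emph{uniform multiplier} of $f$ is a non-zero $\sigma\in\SSigma$ with $\sigma f\in\SSigma$. Nothing is gained by admitting non-symmetric power series of bounded degree here \cite[Proposition~3.9]{DS}. Debus and Schabert \cite[Theorem~3.1]{DS} proved that the octic form
\[F=4p_1^2(p_3-4p_1^3)^2+9p_2(p_6-8p_1^2p_4+16p_1^4p_2)-16p_1^8\]
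is positive definite in every dimension and has no uniform multiplier. This leaves two questions. Are there counterexamples of smaller degree? And up to which degree does the uniform version of Artin's theorem hold? We answer both.

\subsection*{Main results}
In Theorem \ref{thm:sextic} we present a strictly positive symmetric function $G$ of degree $6$ such that every sos multiplier of $G^{(n)}$ has degree greater than $n-6$. For $F^{(n)}$ the same argument raises the bound $(n-8)/2$ of \cite[Corollary~3.4]{DS} to $n-8$.

Most of the paper is devoted to showing that one cannot go further. Theorem \ref{thm:pos} gives a Krivine-Stengle certificate over $\SSigma$ for every $f\in\SP$ which is a sextic form or lies in $\R[p_1,\dots,p_5]$. No strict positivity is assumed. Together with the example $F$, the two theorems yield a complete classification (Corollary \ref{cor:class}):
\begin{itemize}
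\item all $f\in\SP$ of degree at most $d$ have uniform multipliers if and only if $d\leq5$;
\item all forms $f\in\SP$ of even degree $d$ have uniform multipliers if and only if $d\leq6$;
\item all $f\in\SP\cap\R[p_1,\dots,p_r]$ have uniform multipliers if and only if $r\leq5$.
\end{itemize}
Membership in $\SP$ is undecidable in general \cite[Theorem~2.2]{DS}. We do not strengthen that theorem, but we show that membership is decidable for sextic forms and in $\Q[p_1,\dots,p_5]$ (Corollary \ref{cor:dec}).

\subsection*{Related work and comparison with earlier Positivstellens\"atze}
Multipliers are needed from degree $4$ on \cite[Theorem~3.12]{ABDR}. The Positivstellens\"atze of \cite{DS0} provide them under positive lower bounds that are independent of the dimension, so they do not reach forms with non-trivial zeros. For power means in place of power sums, Artin's theorem holds in all degrees \cite{KPV}. Polynomials of fixed degree whose multipliers grow linearly with $n$ were first found in \cite{BGP}; their coefficients depend on $n$.

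Our example modifies $F$. It uses the rounding inequality of \cite{DS} and, as that paper does, the positivity of Grigoriev's knapsack functional \cite{Gri,LPWY}. For the Positivstellensatz we start from the description of the real-valued characters in \cite[Corollary~4.9]{DS0}. The new work concerns characters with values in non-archimedean fields, which \cite[Remark~3.5]{DS} identifies as the obstruction to Artin's theorem. Detecting integer multiplicities through factorial moments is a familiar device in the moment problem for point configurations, see for example \cite{IK}.

\subsection*{Notation}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A \emph{form} is a homogeneous symmetric function, and $\Lambda_d$ is the space of forms of degree $d$. The letter $R$ denotes a real closed field containing $\R$. An element $c\in R$ is \emph{finite} if $|c|$ is less than some real number, and \emph{infinitesimal} if $|c|$ is less than every positive real number; this includes $c=0$. The finite elements form a ring $\Ofin$, and a bar denotes the standard part $\Ofin\to\R$. By \emph{transfer} we mean the Tarski-Seidenberg principle \cite[Chapter~5]{BCR}.

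\section{A counterexample of degree six}

\begin{theorem}\label{thm:sextic}
The symmetric function
\[G=(p_3-4p_1^3)^2+9(p_6-8p_1^2p_4+16p_1^4p_2)+(1+4p_1^2+p_2)(p_2-1)^2-16p_1^4(p_2-1)\]
has degree $6$, and for every $n\in\N$ the following hold.
\begin{enumerate}
\item $G^{(n)}(x)>0$ for all $x\in\R^n$.
\item Every sos multiplier of $G^{(n)}$ has degree greater than $n-6$.
\end{enumerate}
In particular, $G$ has no uniform multiplier.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sextic} (1)]
Put $u=2p_1(x)$, $s=p_2(x)$, $A=p_3(x)-u^3/2$ and $B=\sum_ix_i^2(x_i^2-u^2)^2$. Then
\[G(x)=A^2+9B+(1+u^2+s)(s-1)^2-u^4(s-1).\]
If $u=0$, then $G(x)\geq9p_6(x)+(s-1)^2>0$. Let $u\neq0$. As observed in \cite{DS}, for real $t$ the distance from $t^3$ to $\Z$ is at most $3t^2|t^2-1|$. Indeed, for $0\leq t\leq\frac23$ round to $0$ and use $t/(1-t^2)\leq3$, and for $t>\frac23$ round to $1$ and use $t^{-2}+(1+t)^{-1}\leq3$. Apply this to $t=x_i/u$ and sum over $i$. By the Cauchy-Schwarz inequality there is $k\in\Z$ with $|p_3(x)-ku^3|\leq3\sqrt{sB}/|u|$. Since $|k-\frac12|\geq\frac12$, we get
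\[\frac{u^4}{2}\leq|u|\,|A|+3\sqrt{sB}\leq\sqrt{u^2+s}\,\sqrt{A^2+9B}.\]
Completing the square in the last two terms of $G(x)$ now gives
\[G(x)\geq\frac{u^8}{4(u^2+s)}-\frac{u^8}{4(1+u^2+s)}>0.\qedhere\]
\end{proof}

For $P\in\R[X_1,\dots,X_n]$, the average of $P$ over all permutations of the variables agrees on $\{-1,1\}^n$ with $q_P(p_1)$ for a unique univariate polynomial $q_P$ of degree at most $n$. One has $\deg q_P\leq\deg P$. The knapsack functional is $\Ex(P):=q_P(\frac12)$. It is linear, depends only on the values of $P$ on $\{-1,1\}^n$, and satisfies $\Ex(1)=1$. By uniqueness,
\begin{equation}\label{eq:mult}
\Ex\bigl(r(p_1)P\bigr)=r(\tfrac12)\,\Ex(P)\qquad\text{if }\deg r+\deg P\leq n.
\end{equation}
We use the following known fact \cite{Gri}, \cite[Theorem~2.3]{LPWY}, in the version of \cite[Corollary~3.3]{DS}:
\begin{equation}\label{eq:knapsack}
\Ex(P)\geq0\qquad\text{if $P$ is sos and }\deg P\leq n.
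\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sextic} (2)]
Let $\lambda>0$. On $\{-1,1\}^n$ the even power sums equal $n$ and the odd ones equal $p_1$. So there $G(\lambda x)=r(p_1(x))$ with $\deg r\leq6$ and
\[r(\tfrac12)=(1+\lambda^2+n\lambda^2)(n\lambda^2-1)^2-\lambda^4(n\lambda^2-1).\]
Fix $\lambda$ with $n\lambda^2$ slightly larger than $1$, so that $r(\frac12)<0$.

Suppose that $Q$ is a sos multiplier with $\deg Q\leq n-6$. For $z\in\R^n$ put $Q_z=Q(\lambda X+z)$ and $G_z=G^{(n)}(\lambda X+z)$. Then $G_z=G_0+\sum_Mc_M(z)M$, where $M$ runs over the monomials of degree at most $6$ and $c_M(z)\to0$ as $z\to0$. Write such a monomial as $M'M''$ with factors of degree at most $3$. On the cube $2\pm2M=(M'\pm M'')^2$, so \eqref{eq:knapsack} gives $|\Ex(Q_zM)|\leq\Ex(Q_z)$. By \eqref{eq:mult} and \eqref{eq:knapsack},
\[0\leq\Ex(Q_zG_z)\leq\Bigl(r(\tfrac12)+\sum_M|c_M(z)|\Bigr)\Ex(Q_z).\]
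As $\Ex(Q_z)\geq0$, this forces $\Ex(Q_z)=0$ for all small $z$. But $z\mapsto\Ex(Q_z)$ is a polynomial with the same highest degree part as $Q$, a contradiction.

A uniform multiplier would truncate to sos multipliers of bounded degree for all large $n$, so none exists.
\end{proof}

\begin{remark}
For the octic $F$ take $\lambda=1$, which gives $r(\frac12)=-\frac1{16}$, and use monomials of degree at most $8$. The proof then shows that every sos multiplier of $F^{(n)}$ has degree greater than $n-8$.
\end{remark}

\section{A Positivstellensatz for sextic forms and for five power sums}

\begin{theorem}\label{thm:pos}
Let $f\in\SP$ and suppose that
\begin{enumerate}
\item[(a)] $f\in\R[p_1,\dots,p_5]$, or
\item[(b)] $f$ is a form of degree $6$.
\end{enumerate}
Then $\sigma f=f^{2k}+\tau$ for some $\sigma,\tau\in\SSigma$ and $k\in\N_0$. In particular, $f$ has a uniform multiplier.
\end{theorem}

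For the last assertion note that $f^{2k}+\tau\neq0$ if $f\neq0$, so that $\sigma\neq0$.

\subsection{Strategy of the proof of Theorem \ref{thm:pos}}
We must show that $f$ is nonnegative under every homomorphism $\Lambda\to R$ that is nonnegative on $\SSigma$. Proposition \ref{prop:dec} writes such a homomorphism as the contribution of finitely many actual coordinates plus a remainder for which $p_4/p_2^2$ is infinitesimal. We then compare the remainder with a single coordinate repeated an infinite number of times. One such multiplicity is harmless, because a semialgebraic subset of $\R$ that contains $\N$ contains a half-line. Two of them need not be, and both $F$ and $G$ exploit this. In case (a) one multiplicity always suffices. In case (b) a second one can occur, but homogeneity then makes a negative value of $f$ large enough to survive rounding both multiplicities to integers.

\subsection{Positive functionals}
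For $\beta\in\N^k$ let $m_\beta=\sum X_{i_1}^{\beta_1}\cdots X_{i_k}^{\beta_k}$, summed over all $k$-tuples of distinct indices. Let $\mathcal M\subset\Z[p_2,p_3,\dots]$ be the set of finite principal minors of the matrices $(m_{\beta+\gamma})_{\beta,\gamma\in\N^k}$, $k\in\N$. The truncations of these matrices are Gram matrices, so $\mathcal M\subset\SSigma$ by the Cauchy-Binet formula. Let $T\subseteq\SSigma$ be the preordering of $\Lambda$ generated by $\mathcal M$. We will find $\sigma$ and $\tau$ in $T$.

A \emph{functional} over $R$ is an $R$-linear map $L:t^2R[t]\to R$. For $u\in R$ let $f(u,L)$ be the value of $f$ at $p_1=u$ and $p_r=L(t^r)$, $r\geq2$. We call $L$ \emph{positive} if all elements of $\mathcal M$ take nonnegative values at $L$. By the abstract Positivstellensatz \cite[Theorem~2.5.2]{Marshall}, an identity $\sigma f=f^{2k}+\tau$ with $\sigma,\tau\in T$ exists if and only if
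\begin{equation}\label{eq:goal}
f(u,L)\geq0\qquad\text{for all $R$, all $u\in R$ and all positive $L$ over $R$.}
\end{equation}
For $a\in R^K$, $K\in\N_0$, and $w,b\in R$ we define functionals $\delta_a$ and $[w,b]$ by
\[\delta_a(h)=\sum_{i=1}^Kh(a_i),\qquad[w,b](t^2h)=w\,h(b).\]
Thus $[w,b]=(w/b^2)\,\delta_b$ if $b\neq0$. To \emph{rescale} by $\lambda>0$ is to replace $L(t^r)$ by $\lambda^rL(t^r)$ and $u$ by $\lambda u$. A positive $L$ is \emph{definite} if $L(g^2)>0$ for all $0\neq g\in tR[t]$. Both properties are sign conditions on minors, so they persist under rescaling and in real closed extensions of $R$.

We write $\|g\|=L(g^2)^{1/2}$ for $g\in tR[t]$. For $h\in t^2R[t]$ let $E_k(h)$ be the value of the $k$-th elementary symmetric function at $p_r=L(h^r)$, $r\geq1$.

\begin{lemma}\label{lem:basic}
Let $L$ be positive and $g,h\in tR[t]$.
\begin{enumerate}
\item[(a)] $|L(gh)|\leq\|g\|\,\|h\|$ and $\|gh\|\leq\|g\|\,\|h\|$. Hence $|L(g^r)|\leq\|g\|^r$ for $r\geq2$.
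\item[(b)] The functional $t^r\mapsto L(g^r)$ is positive.
\item[(c)] $E_k(g^2)\geq0$ and $E_k(gh)^2\leq E_k(g^2)E_k(h^2)$.
\item[(d)] If $L$ is definite and $g,h\neq0$, then $\|gh\|<\|g\|\,\|h\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a linear form $L^{[k]}$ on $(t_1\cdots t_k)^2R[t_1,\dots,t_k]$ by
\[L^{[k]}\bigl(h_1(t_1)\cdots h_k(t_k)\bigr)=\sum_{\mathcal P}\prod_{I\in\mathcal P}(-1)^{|I|-1}(|I|-1)!\;L\Bigl(\prod_{j\in I}h_j\Bigr),\]
where $\mathcal P$ runs over the set partitions of $\{1,\dots,k\}$. This is the inclusion-exclusion formula for sums over distinct indices, so $L^{[k]}(t^\beta)$ is the value of $m_\beta$ at $L$. Hence $L$ is positive if and only if $L^{[k]}(P^2)\geq0$ for all $k$ and all $P\in t_1\cdots t_kR[t_1,\dots,t_k]$.

Now (a) follows from the Cauchy-Schwarz inequality and from $P=g(t_1)h(t_2)$. For (b) replace $P$ by $P(g(t_1),\dots,g(t_k))$. For (c) use $k!\,E_k(h)=L^{[k]}(h(t_1)\cdots h(t_k))$ and Cauchy-Schwarz. For (d) let $\|h\|=1$. Then
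\[\|g\|^2-\|gh\|^2=\|g(1-h^2)\|^2+\bigl(\|gh\|^2-\|gh^2\|^2\bigr)>0.\qedhere\]
\end{proof}

If all power sums equal $w\in R$, then the $k$-th elementary symmetric function equals $\binom wk$. Since $j-1<w<j$ with $j\in\N$ implies $\binom w{j+1}<0$, we have
\begin{equation}\label{eq:binom}
\binom wk\geq0\text{ for all }k\in\N\quad\Longrightarrow\quad w\in\N_0\text{ or $w$ is positive and infinite.}
\end{equation}

\subsection{Splitting off finitely many coordinates}
Put $\pi(L)=(L(t^2),\dots,L(t^8))\in R^7$. Consider the following conditions, in which $g,h\in tR[t]$ are non-zero:
\begin{equation}\label{eq:fine}
\begin{aligned}
L(g^2)&\geq0&&\text{for }\deg g\leq4,\\
L(g^2h^2)&\leq L(g^2)L(h^2)&&\text{for }\deg g,\deg h\leq2,\\
L(t^4)&\leq\varepsilon L(t^2)^2.
\end{aligned}
\end{equation}
They depend only on $\pi(L)$. A functional, positive or not, is \emph{fine} if \eqref{eq:fine} holds for every real $\varepsilon>0$.

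\begin{proposition}\label{prop:dec}
Let $L$ be positive over $R\neq\R$. Then there are $K\in\N_0$ and $a\in R^K$ such that $L-\delta_a$ is fine.
\end{proposition}

The proof changes the field several times, so we work with an open version of this property. Let $D_\varepsilon$ be the set of vectors $\pi(L)$ for which all inequalities in \eqref{eq:fine} are strict. It is semialgebraic, stable under rescaling, and open by compactness of spheres. It is not empty, as it contains $\pi(\delta_x)$ whenever $x$ consists of sufficiently many distinct numbers in $[1,2]$. Call $L$ \emph{decomposable} if there is $K$ such that
\[\pi(L)\in\{\pi(\delta_a)\mid a\in R^K\}+D_\varepsilon\qquad\text{for every real }\varepsilon>0.\]
This property is preserved by rescaling and by adding any $\delta_a$. We record two further facts.

\begin{enumerate}
\item[(D1)] \emph{If $\pi(L)=\pi(\delta_a)$ and $a$ has seven distinct non-zero entries, then $L$ is decomposable.} Indeed, the Jacobian of $a\mapsto\pi(\delta_a)$ has rank $7$ there. So $\pi(L)$ is interior to the image, while $0$ lies in the closure of $D_\varepsilon$.
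\item[(D2)] Let $\mathcal B\supseteq\R$ be a convex subring of $R$ containing all $L(t^r)$. It is a valuation ring with real closed residue field. Over this field $L$ induces a functional, its \emph{reduction}, which is positive if $L$ is. \emph{An open semialgebraic condition on $\pi(L)$, defined over $\R$, holds for $L$ as soon as it holds after a reduction or after a real closed field extension.} For extensions this is transfer. For reductions, the condition is a finite disjunction of systems of strict polynomial inequalities \cite[Theorem~2.7.2]{BCR}, and those lift. In particular this applies to decomposability.
\end{enumerate}

\begin{lemma}\label{lem:split}
Let $L$ be definite with $L(t^2)=1$. Then $L$ is decomposable, or after a reduction and a real closed field extension we have $L=\delta_a+L'$, where $L'$ is definite and $L'(t^4)$ is infinitesimal.
\end{lemma}

\begin{proof}
\emph{Step 1: the standard part.} This step follows ideas of \cite{DS0}. We have $|L(t^r)|\leq1$, and the standard part $\bar L$ is positive over $\R$. Hence $\bar L(t^2h)=\int h\,d\nu$ for a probability measure $\nu$ on $[-1,1]$. Let $S$ be a Borel set at positive distance from $0$, and choose polynomials $h_n$, uniformly bounded on $[-1,1]$, with $h_n\to1_S/t$ almost everywhere for $\nu$. Then $\bar L((th_n)^{2r})\to\int_St^{-2}d\nu$ for all $r\geq1$. By Lemma \ref{lem:basic} (c) and \eqref{eq:binom}, this integral is an integer. So there are $\gamma\geq0$ and finitely or countably many non-zero reals $x_i$ with
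\[\bar L=[\gamma,0]+\sum_i\delta_{x_i}.\]

Suppose there are infinitely many. As $\sum x_i^2\leq1$, we can form a vector $a$ from seven distinct ones. The point $\pi(\bar L-\delta_a)$ is a limit of points $\pi(\delta_b)$ with finite real vectors $b$: truncate the remaining sequence and append $n$ copies of $\sqrt{\gamma/n}$. By the inverse function theorem, $\pi(\bar L)=\pi(\delta_{a'}+\delta_b)$ for one such $b$ and some $a'$ near $a$. Then $L$ is decomposable by (D1) and (D2). From now on assume that the sequence is $x_1,\dots,x_K$.

\emph{Step 2: the reduction.} Call a polynomial \emph{normalized} if the largest absolute value of its coefficients is $1$. Let $\theta_n>0$ be the minimum of $\|tQ\|$ over normalized $Q\in R[t]$ of degree at most $n$; it exists by transfer. The sequence $\theta_n$ is non-increasing. We only consider $n>K$, for which $\theta_n$ is infinitesimal, as $t\prod_i(t-x_i)$ shows. If $Q$ attains $\theta_n$, then $t^2Q^3$ has a non-infinitesimal coefficient and $\|t^3Q^3\|\leq\theta_n^3$. Thus $\theta_{3n+2}\leq\theta_n^2$. It follows that
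\[\mathcal B=\{c\in R\mid|c|\leq1/\theta_n\text{ for some }n\}\]
is a convex subring containing $\R$, in which every $\theta_n$ is a unit. Normalized polynomials over its residue field lift to normalized polynomials. Hence the reduction of $L$ is definite, and its minima are the images of the $\theta_n$. Its standard part is still $\bar L$. Passing to the reduction, we may therefore assume that $\theta_n\to0$ in the order topology of $R$.

\emph{Step 3: approximate idempotents.} Let $Q$ attain $\theta_n$. Write $Q=Q_0Q_1$, where $Q_0$ is monic and collects the roots in $R(\sqrt{-1})$ of infinitesimal absolute value. Both factors lie in $\Ofin[t]$. So does $Q_1/Q_1(0)=\prod(1-t/z)$, the product over the other roots. As $Q$ is normalized, $Q_1(0)$ is not infinitesimal. Since $\bar Q_0$ is a power of $t$, multiplication by $Q_1$ on the free $\Ofin$-module $\Ofin[t]/(t^2Q_0)$ has a unit as determinant. Hence $At^2Q_0+BQ_1=1$ for some $A,B\in\Ofin[t]$.

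Put $\chi_n=At^2Q_0$, so that $\chi_n-\chi_n^2=ABt\cdot tQ$. Because $\|t\|=1$, multiplication by an element of $\Ofin[t]$ increases norms by at most a real factor. As $\theta_n$ is infinitesimal,
\begin{equation}\label{eq:idem}
\|\chi_n-\chi_n^2\|\leq\sqrt{\theta_n}\longrightarrow0.
\end{equation}
From $\bar L(t^2\bar Q^2)=0$ we get $\bar Q_1(x_i)=0$, and so $\bar\chi_n(x_i)=1$ for all $i$. Also $t^2$ divides $\chi_n$. Consequently $\|\chi_n\|^2$ has standard part $K$, and $L((t-t\chi_n)^4)$ is infinitesimal.

\emph{Step 4: the limit.} Take an ultrapower of $R$ along a free ultrafilter on the indices $n$, and let $\hat R$ be the residue field of the convex hull of $R$ in it. This is a real closed extension of $R$. Every sequence that is bounded in $R$ has a limit in $\hat R$. These limits respect sums, products and weak inequalities, and null sequences have limit $0$. The following sequences are bounded by Lemma \ref{lem:basic} (a), so we can set
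\[s_r=\lim L\bigl((t\chi_n)^r\bigr)\quad(r\geq1),\qquad L'(t^r)=\lim L\bigl((t-t\chi_n)^r\bigr)\quad(r\geq2).\]
By Lemma \ref{lem:basic} (b), both $L'$ and $L'':t^r\mapsto s_r$ are positive. Moreover $L'(t^4)$ is infinitesimal. The polynomial $1-Y^r-(1-Y)^r$ is divisible by $Y-Y^2$, so \eqref{eq:idem} and Lemma \ref{lem:basic} (a) give $L=L''+L'$.

In the same way, the finite number $w=\lim L(\chi_n^{2r})$ does not depend on $r\geq1$. Thus $\binom wk=\lim E_k(\chi_n^2)\geq0$, and $w\in\N_0$ by \eqref{eq:binom}. From $E_k(t\chi_n)^2\leq E_k(t^2)E_k(\chi_n^2)$ we obtain $\lim E_k(t\chi_n)=0$ for $k>w$. By Newton's identities, the $s_r$ are the power sums of the roots $a_1,\dots,a_w$ of a monic polynomial over $\hat R$. If some $a_i$ were not in $\hat R$, interpolation would give $g\in t\hat R[t]$ with values $\pm\sqrt{-1}$ at $a_i$ and its conjugate and $0$ at all other roots. Then $L''(g^2)<0$, which is impossible. So $L''=\delta_a$ with $a\in\hat R^w$.

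Finally suppose that $L'(g^2)=0$, and put $h=t\prod_i(t-a_i)$. Then $L(g^2h^2)=L'(g^2h^2)=0$ by Lemma \ref{lem:basic} (a), so $g=0$. Thus $L'$ is definite.
\end{proof}

Repeated splitting need not end. The next lemma, in the spirit of Hutchinson's criterion for real roots \cite{Hut}, lets us stop after eight rounds.

\begin{lemma}\label{lem:absorb}
There is a real $\eta>0$ with the following property. Let $a,y\in R^8$ and $\rho>0$ satisfy $|a_{i+1}|<\eta|a_i|$ for $i<8$, $\rho<\eta|a_8|$, and $|y_r|<\rho^r$ for all $r$. Then some $a'\in R^8$ with distinct non-zero entries satisfies $p_r(a')=p_r(a)+y_r$ for $1\leq r\leq8$.
\end{lemma}

\begin{proof}
By transfer let $R=\R$. Define $c_k$ by
\[\sum_kc_kz^k=\prod_{i=1}^8(1+a_iz)\cdot\exp\Bigl(\sum_{r=1}^8(-1)^{r-1}\frac{y_r}{r}z^r\Bigr).\]
The roots of $P(z)=\sum_{k=0}^8(-1)^kc_kz^{8-k}$ have the required power sums. The $k$-th coefficient of the exponential is at most $\rho^k$ in absolute value, so $c_k=a_1\cdots a_k(1+O(\eta))$ for $k\leq8$, with an absolute constant. For small $\eta$, the term of $P$ with index $k-1$ therefore exceeds the sum of all others on $|z|=2|a_k|$, and the term with index $k$ does so on $|z|=|a_k|/2$. By Rouch\'e's theorem each of the eight disjoint annuli $|a_k|/2<|z|<2|a_k|$ contains exactly one root, which must be real.
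\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
First suppose that $L$ is not definite. The radical of the positive semidefinite form $(g,h)\mapsto L(t^2gh)$ on $R[t]$ is then a non-zero ideal. Multiplication by $t$ is self-adjoint on the finite-dimensional quotient. Hence $L=\sum_j[w_j,b_j]$, a finite sum with $w_j>0$ and distinct $b_j\in R$. If $b_j\neq0$, choose $g\in t^2R[t]$ equal to $1$ at $b_j$ and to $0$ at the other $b_i$. Then $L(g^{2r})=w_j/b_j^2$ for all $r\geq1$. By Lemma \ref{lem:basic} (c) and \eqref{eq:binom}, this number is an integer or infinite. The terms for which it is an integer add up to some $\delta_a$. In all other terms $b_j^2/w_j$ is infinitesimal. Their sum is fine, because for $g_1,h_1\in R[t]$ and real $\varepsilon>0$
\[\sum_jw_jb_j^2\,g_1(b_j)^2h_1(b_j)^2\leq\varepsilon\sum_jw_jg_1(b_j)^2\cdot\sum_jw_jh_1(b_j)^2 .\]

Now we treat definite functionals. Call $L$ \emph{$j$-layered} if there are $K\geq j$, $a\in R^K$ and $\rho>0$ such that $|L(t^r)-p_r(a)|<\rho^r$ for $2\leq r\leq8$ and the numbers $(b_1,\dots,b_{j+1})=(|a_1|,\dots,|a_j|,\rho)$ satisfy
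\[b_1^2<5L(t^2),\qquad b_{i+1}<\eta b_i\quad(1\leq i\leq j).\]
For fixed $K$ this is an open semialgebraic condition on $\pi(L)$, stable under rescaling. We claim that, for each $j$, every definite functional over any $R$ is decomposable or $j$-layered. For $j=0$ take $K=0$ and $\rho=2L(t^2)^{1/2}$.

Assume the claim for $j$. By rescaling, Lemma \ref{lem:split} and (D2), we may suppose that $L(t^2)=1$ and $L=\delta_a+L'$, with $L'$ definite and $L'(t^4)$ infinitesimal. If $L'$ is decomposable, so is $L$. If it is not, then it is $j$-layered, say by $a'$ and $\rho$. Also $L'(t^2)$ is then infinitesimal, since otherwise $\pi(L')\in D_\varepsilon$ for all real $\varepsilon>0$ by Lemma \ref{lem:basic} (d). So the number $b_1$ belonging to $L'$ is infinitesimal, while $a$ has a non-infinitesimal entry, say $a_1$, with $a_1^2\leq1$. The vector $(a_1,a',a_2,a_3,\dots)$ and $\rho$ show that $L$ is $(j+1)$-layered. This proves the claim.

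An $8$-layered functional is decomposable by (D1) and Lemma \ref{lem:absorb}, applied to the first eight entries with $y_1=0$. So every definite $L$ is decomposable, with some $K$. The set of $\varepsilon\in R_{>0}$ for which $\pi(L-\delta_a)\in D_\varepsilon$ for some $a\in R^K$ is semialgebraic, closed upwards, and contains all positive reals. Its infimum is therefore infinitesimal. As $R\neq\R$, the set contains an infinitesimal, and the corresponding $L-\delta_a$ is fine.
\end{proof}

\subsection{One infinite multiplicity}
Call a functional \emph{elementary} if it has the form
\[\delta_a+m\,\delta_b+[w_0,0]\qquad\text{with }a\in R^K,\ b\in R,\ w_0\geq0,\]
where $m\in R$ is zero or positive and infinite. This class is stable under rescaling. It contains $\delta_a+[w,b]+[w_0,0]$ whenever $w>0$, $w_0\geq0$ and $b^2/w$ is infinitesimal.

\begin{lemma}\label{lem:elem}
If $f\in\SP$, $u\in R$ and $L$ is elementary, then $f(u,L)\geq0$.
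\end{lemma}

\begin{proof}
First let $x\in\R^n$, $u\in\R$ and $w_0\in\R_{\geq0}$. Append to $x$ exactly $N$ copies of each of the two numbers $\frac{u-p_1(x)}{2N}\pm\sqrt{\frac{w_0}{2N}}$ and let $N\to\infty$. This gives $f(u,\delta_x+[w_0,0])\geq0$. Now fix $K$, and consider the set of $m\in\R$ such that $f(u,\delta_a+m\delta_b+[w_0,0])\geq0$ for all $a\in\R^K$, $u,b\in\R$ and $w_0\geq0$. It is semialgebraic and contains $\N_0$, so it contains a half-line $[m_0,\infty)$. The lemma follows by transfer.
\end{proof}

\begin{lemma}\label{lem:five}
Let $L$ be fine over $R\neq\R$ with $L(t^2)=1$. Then $L$ agrees on $t^2,\dots,t^5$ with an elementary functional.
\end{lemma}

\begin{proof}
Choose an infinitesimal $\kappa>0$ with $\kappa\geq2\|t^2\|$. For $z\in[-\kappa,\kappa]$ and $\lambda\in[0,1]$ put $g=t(t-z)$ and $N=\|g\|\leq2\kappa$. Let $b$ be the larger solution of $g(b)=\sqrt\lambda\,N$ and $c$ the smaller solution of $g(c)=\sqrt{1-\lambda}\,N$. Both are infinitesimal, and they are continuous semialgebraic functions of $(z,\lambda)$. The functional $M=L-\delta_{(b,c)}$ satisfies $M(g^2)=0$.

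We have $M(tg)=L(t^3)-z-bg(b)-cg(c)$. Here $|L(t^3)|\leq\kappa/2$, and the last two terms are infinitesimal multiples of $\kappa$. So $M(tg)$ is positive for $z=-\kappa$ and negative for $z=\kappa$.

For $\lambda=1$ we have $M(tg^2)=L((t-b)g^2)$. If $N=0$, this vanishes by Cauchy-Schwarz. If $N>0$, then $2b-z>0$. Multiply the identity $g-N=(2b-z)(t-b)+(t-b)^2$ by $g^2$ and apply $L$. By \eqref{eq:fine},
\[(2b-z)M(tg^2)\leq L(g^3)-N^3\leq\|g\|\,\|g^2\|-N^3\leq0.\]
Thus $M(tg^2)\leq0$ for $\lambda=1$. For $\lambda=0$ the same computation applies with $c$ in place of $b$. There $2c-z<0$ if $N>0$, and we get $M(tg^2)\geq0$.

By the Poincar\'e-Miranda theorem, which holds for continuous semialgebraic maps over $R$ by transfer, some $(z,\lambda)$ has $M(tg)=M(tg^2)=0$. Then $M$ vanishes on $t^2(t-z)^j$ for $j=1,2,3$. Hence $L$ agrees with $\delta_{(b,c)}+[1-b^2-c^2,z]$ up to degree $5$.
\end{proof}

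\subsection{Proof of Theorem \ref{thm:pos}}
We verify \eqref{eq:goal}. After enlarging $R$ we have $R\neq\R$, and Proposition \ref{prop:dec} gives $L=\delta_a+L'$ with $L'$ fine. If $L'(t^2)=0$, then $\pi(L')=0$ by \eqref{eq:fine} and Lemma \ref{lem:elem} applies. So assume $L'(t^2)>0$.

\begin{proof}[Proof of Theorem \ref{thm:pos} (a)]
By Lemma \ref{lem:five} and rescaling, $L'$ agrees with an elementary functional up to degree $5$. The same then holds for $L$, and Lemma \ref{lem:elem} gives $f(u,L)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos} (b)]
Suppose that $f(u,L)<0$. As $f$ is homogeneous, we may rescale so that $L'(t^2)=1$. Then $L'(t^4)$ and $z:=L'(t^3)$ are infinitesimal. Put $s=L(t^2)$ and write
\[f=c_1p_6+c_2p_1p_5+(c_3p_2+c_4p_1^2)p_4+(\text{a form in }p_1,p_2,p_3).\]
Let $H=c_1t^4+c_2ut^3+(c_3s+c_4u^2)t^2$. By Lemma \ref{lem:elem},
\begin{equation}\label{eq:compare}
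M(t^2H)>L(t^2H)\quad\text{for every elementary $M$ that agrees with $L$ on $t^2$ and $t^3$.}
\end{equation}
This remains true if $H$ is changed by a polynomial of degree at most $1$.

\emph{Step 1: the shape of $H$.} Let $J$ be the quotient of $H$ on division by $(t-z)^2$, and put $g=t(t-z)$. Taking $M=\delta_a+[1,z]$ in \eqref{eq:compare} gives $L'(g^2J)<0$. Let $J_0$ be the normalized positive multiple of $J$, with standard part $\bar J_0=j_0+j_1t+j_2t^2\neq0$. With norms taken for $L'$, \eqref{eq:fine} gives
\[L'(g^2t^2)\leq\|g\|\,\|gt^2\|\leq\|g\|^2\|t^2\|,\qquad|L'(g^2t)|\leq\|g\|\,\|gt\|\leq\|g\|^2\|t^2\|^{1/2}.\]
So $L'(g^2J_0)=\|g\|^2(j_0+\text{an infinitesimal})$, and hence $j_0\leq0$. This value is infinitesimal because $\|g\|$ is. For real $b$ with $0<|b|\leq\frac12$ apply \eqref{eq:compare} to
\[M=\delta_a+\delta_b+8\,\delta_{-b/2}+\Bigl[1-3b^2,\frac z{1-3b^2}\Bigr].\]
Cancelling $\delta_a$, taking standard parts and dividing by $b^4$, we find
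\[0\leq\bar J_0(b)+\tfrac12\bar J_0(-b/2)=\tfrac32j_0+\tfrac34j_1b+\tfrac98j_2b^2.\]
Therefore $j_0=j_1=0$ and $j_2>0$. Thus $c_1>0$, and we may assume $c_1=1$. Then $J-t^2$ and $H-t^4$ have infinitesimal coefficients.

Put $\beta=c_2/2$, $\gamma=c_3/2$, $\gamma'=(c_4-\beta^2)/2$ and
\[q=q_{u,s}=t^2+\beta ut+\gamma s+\gamma'u^2.\]
Then $\deg(q^2-H)\leq1$, so $q-t^2$ has infinitesimal coefficients too. There is a real sextic form $\Phi(p_1,p_2,p_3)$ such that, identically in $u$ and in the functional $M$,
\begin{equation}\label{eq:Phi}
f(u,M)=M\bigl(t^2q_{u,M(t^2)}^2\bigr)+\Phi\bigl(u,M(t^2),M(t^3)\bigr).
\end{equation}

\emph{Step 2: all entries of $a$ are infinitesimal.} Choose an infinitesimal $\kappa>0$ bounding $|z|$, $|\beta u|$ and $|q(0)|^{1/2}$. Suppose that $a_1$ is not infinitesimal. Form $a'$ from $a$ by replacing $a_1$ with the number $a_1'$ of the same sign for which $|a_1'|^3=|a_1|^3-\kappa$. Put
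\[w=1+a_1^2-(a_1')^2,\qquad b=\bigl(z+a_1^3-(a_1')^3\bigr)/w,\qquad M=\delta_{a'}+[w,b].\]
Then $1\leq w\leq1+\kappa/|a_1|\leq2$ and $|b|\leq2\kappa$. So $M$ is elementary, it agrees with $L$ on $t^2$ and $t^3$, and $|q(b)|\leq7\kappa^2$. At every non-infinitesimal $t$ the derivative of $t^2q^2-t^6/2$ has the sign of $t$. Using also $L'(t^2q^2)\geq0$, we obtain
\[M(t^2q^2)-L(t^2q^2)\leq wq(b)^2-\tfrac12\bigl(a_1^6-(a_1')^6\bigr)\leq98\kappa^4-\tfrac12\kappa|a_1|^3<0.\]
This contradicts \eqref{eq:compare}.

It follows that $s-1$ and $L(t^3)$ are infinitesimal. Rescale once more so that $s=1$, and from now on put $z=L(t^3)$. Then $z$ and the coefficients of $q-t^2$ are still infinitesimal.

\emph{Step 3: two infinite multiplicities.} The polynomial $\phi(y)=\Phi(u,1,y)$ has degree at most $2$, and its coefficient at $y^2$ is a real constant $e$. By \eqref{eq:Phi} we have $\phi(z)\leq f(u,L)<0$. Lemma \ref{lem:elem} for $[1,y]$ gives
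\begin{equation}\label{eq:onepoint}
q(y)^2+\phi(y)\geq0\qquad\text{for all infinitesimal }y.
\end{equation}
We have $L(t^2q)=q(z)+L(t^4)-z^2\geq q(z)$. If $q(z)\geq0$, then $L(t^2q^2)\geq L(t^2q)^2\geq q(z)^2$, and $f(u,L)\geq0$ by \eqref{eq:onepoint}. Hence $q(z)<0$, and $z$ lies strictly between the two infinitesimal roots $z_1,z_2\in R$ of $q$. By \eqref{eq:onepoint}, $\phi(z_i)\geq0$. So $e>0$, and completing the square gives
\[\Phi(u,1,y)=e\bigl(y-z_0(u)\bigr)^2+\mu(u),\]
where $\mu(u)<0$ and $z_0(u)$ lies strictly between $z_1$ and $z_2$. Here $z_0$ and $\mu$ are real polynomials. Since $\Phi$ is a sextic form, $\mu$ is even and has degree at most $6$.

We claim that there are an infinitesimal $\Delta\neq0$, reals $\zeta_1\neq\zeta_2$ and a real $c>0$ with
\begin{equation}\label{eq:gap}
q_{u,1}=(t-\zeta_1\Delta)(t-\zeta_2\Delta),\qquad\mu(u)\leq-c\Delta^6.
\end{equation}
Recall that $\beta u$ and $\gamma+\gamma'u^2$ are infinitesimal. If $u$ is infinitesimal, then $\gamma=0$ and we take $\Delta=u$. Otherwise $\beta=0$ and we take $\Delta=(-\gamma-\gamma'u^2)^{1/2}$. This is a non-zero infinitesimal, so $\gamma'\neq0$. In both cases $\mu(u)$ is the value at $\Delta$ of a real polynomial of degree at most $6$. As this value is negative, \eqref{eq:gap} follows.

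Number the $\zeta_i$ so that $z_i=\zeta_i\Delta$, and write $z_0(u)=w_1z_1+w_2z_2$ with $w_i>0$ and $w_1+w_2=1$. Then $|q(z_0(u))|=w_1w_2(\zeta_1-\zeta_2)^2\Delta^2$, and this is at least $\sqrt c\,|\Delta|^3$ by \eqref{eq:onepoint} and \eqref{eq:gap}. So both numbers $W_i=w_i/\Delta^2$ are infinite, and
\begin{equation}\label{eq:W}
\Delta^2(W_1+W_2)=1,\qquad\Delta^3(W_1\zeta_1+W_2\zeta_2)=z_0(u).
\end{equation}
If $\zeta_1\zeta_2=0$, then $M=[w_1,z_1]+[w_2,z_2]$ is elementary and $f(u,M)=\mu(u)<0$, contrary to Lemma \ref{lem:elem}. Thus $\zeta_1\zeta_2\neq0$.

\emph{Step 4: rounding.} By transfer, for every $n\in\N$ there are \emph{real} numbers $u$, $\Delta\neq0$ and $W_1,W_2\geq n$ that satisfy \eqref{eq:gap} and \eqref{eq:W} with the same $\zeta_1,\zeta_2,c$. Put $m_i=\lfloor W_i/\zeta_i^2\rfloor$, so that $m_i\to\infty$ as $n\to\infty$. Consider the following equations in $\xi\in\R^2$:
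\[\sum_{i=1}^2m_i\Bigl(\bigl(\zeta_i+\xi_i/m_i\bigr)^r-\zeta_i^r\Bigr)=\sum_{i=1}^2(W_i-m_i\zeta_i^2)\,\zeta_i^{r-2}\qquad(r=2,3).\]
The right-hand sides are bounded in $n$. The left-hand sides converge locally uniformly to a linear map of determinant $6\zeta_1\zeta_2(\zeta_2-\zeta_1)\neq0$. By Brouwer's fixed point theorem there are solutions $\xi$ in a fixed ball for all large $n$.

Let $x$ consist of $m_i$ copies of $\Delta(\zeta_i+\xi_i/m_i)$ for $i=1,2$. By \eqref{eq:W}, $p_2(x)=1$ and $p_3(x)=z_0(u)$. At the entries of the $i$-th group, $q_{u,1}$ takes a value $O(\Delta^2/m_i)$. So \eqref{eq:Phi} and \eqref{eq:gap} give
\[f(u,\delta_x)=\delta_x(t^2q_{u,1}^2)+\mu(u)\leq\Delta^6\Bigl(O\bigl(\tfrac1{m_1}+\tfrac1{m_2}\bigr)-c\Bigr)<0\]
for large $n$. This contradicts Lemma \ref{lem:elem} and completes the proof.
\end{proof}

\section{The thresholds and dimension-free trace inequalities}

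\begin{corollary}\label{cor:class}
Let $d,r\in\N$.
\begin{enumerate}
\item[(a)] Every $f\in\SP$ of degree at most $d$ has a uniform multiplier if and only if $d\leq5$.
\item[(b)] For even $d$, every $f\in\SP\cap\Lambda_d$ has a uniform multiplier if and only if $d\leq6$.
\item[(c)] Every $f\in\SP\cap\R[p_1,\dots,p_r]$ has a uniform multiplier if and only if $r\leq5$.
\end{enumerate}
The same thresholds hold for certificates $\sigma f=f^{2k}+\tau$ with $\sigma,\tau\in\SSigma$.
\end{corollary}

\begin{proof}
Symmetric functions of degree at most $5$ lie in $\R[p_1,\dots,p_5]$, so Theorem \ref{thm:pos} gives all positive statements. The sextic $G$ gives the negative statements in (a) and (c). For (b) use $p_2^jF\in\SP\cap\Lambda_{8+2j}$. A uniform multiplier $\sigma$ of this form would give the uniform multiplier $\sigma p_2^j$ of $F$, and $F$ has none \cite[Theorem~3.1]{DS}.
\end{proof}

\begin{remark}
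The degree of $\sigma$ in Theorem \ref{thm:pos} cannot be bounded in terms of $\deg f$, even for quartic forms. If $f$ is a form, the highest degree part of a uniform multiplier is again one. The cones $\SSigma\cap\Lambda_d$ are semialgebraic, so a bound would make $\SP\cap\Lambda_4$ semialgebraic, which it is not. Both facts are in \cite[Theorem~3.12]{ABDR}.
\end{remark}

For a Hermitian matrix $X$ the traces $\tr(X^r)$ are the power sums of its eigenvalues. So $\SP$ is the cone of trace inequalities that hold for Hermitian matrices of every size, and its membership problem is undecidable \cite[Section~4]{DS}. Below the thresholds there is an algorithm.

\begin{corollary}\label{cor:dec}
It is decidable whether a polynomial inequality $f\geq0$ with rational coefficients in $\tr(X),\dots,\tr(X^5)$ holds for all Hermitian matrices $X$ of all sizes. The same is true for rational trace inequalities that are homogeneous of degree $6$ in $X$.
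\end{corollary}

\begin{proof}
Run two searches in parallel. The first looks for $n$ and $x\in\Q^n$ with $f^{(n)}(x)<0$. It succeeds exactly when $f\notin\SP$. The second runs through the finite subsets $\mathcal M'\subset\mathcal M$. Treating the $p_r$ as independent real variables, it tests by quantifier elimination whether $f\geq0$ wherever all elements of $\mathcal M'$ are nonnegative. A successful test proves $f\in\SP$. Conversely, if $f\in\SP$, then the proof of Theorem \ref{thm:pos} gives $\sigma f=f^{2k}+\tau$ with $\sigma,\tau\in T$. The test succeeds for the finitely many minors that occur in $\sigma$ and $\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDR} J.~Acevedo, G.~Blekherman, S.~Debus and C.~Riener. Symmetric nonnegative functions, the tropical Vandermonde cell and superdominance of power sums. arXiv:2408.04616.

\bibitem{Artin} E.~Artin. \"Uber die Zerlegung definiter Funktionen in Quadrate. \emph{Abh. Math. Sem. Univ. Hamburg}, 5:100--115, 1927.

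\bibitem{BGP} G.~Blekherman, J.~Gouveia and J.~Pfeiffer. Sums of squares on the hypercube. arXiv:1402.4199.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{DS0} S.~Debus and R.~Schabert. Any-dimensional Positivstellens\"atze for symmetric functions. arXiv:2606.27551.

\bibitem{DS} S.~Debus and R.~Schabert. Hilbert's 17th problem for symmetric functions: undecidability and a counterexample. arXiv:2611.16690.

\bibitem{Gri} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity}, 10(2):139--154, 2001.

\bibitem{Hut} J.~I.~Hutchinson. On a remarkable class of entire functions. \emph{Trans. Amer. Math. Soc.}, 25:325--332, 1923.

\bibitem{IK} M.~Infusino and T.~Kuna. The full moment problem on subsets of probabilities and point configurations. arXiv:1802.03582.

\bibitem{KPV} I.~Klep, J.~E.~Pascoe and J.~Vol\v{c}i\v{c}. Positive univariate trace polynomials. arXiv:2009.10081.

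\bibitem{LPWY} T.~Lee, A.~Prakash, R.~de~Wolf and H.~Yuen. On the sum-of-squares degree of symmetric quadratic functions. arXiv:1601.02311.

\bibitem{Marshall} M.~Marshall. \emph{Positive Polynomials and Sums of Squares}. American Mathematical Society, 2008.

\end{thebibliography}

\end{document}
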